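\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lm}{\lambda_{\rm m}}

\title{\bf Volume stresses, limited extensibility and equations at triple lines for incompressible bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two equations are used at the line where a deformable body meets two fluids: the balance of the surface stresses (Neumann's law) and a modified Young's equation. Both presuppose that the volume stresses are too weakly singular to act on the line. This is examined here for incompressible isotropic elastic bodies in finite plane strain. For the neo-Hookean law and stiffer power-type laws, the two equations are proved from a lower bound on the stress, with no upper bound and no assumed form of the singularity. For bodies whose stretch cannot exceed a value $\lm$, they are false in general. The angle of the ridge is then at least $\pi/\lm^2$, and above an explicit load no energy minimizer of a Gent body obeys Neumann's law, even when Neumann's triangle exists. Corrected equations are derived, in which both volume terms are moments of one positive measure carried by fully stretched rays. Exact stable solutions show that both terms occur.
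\end{abstract}

\section{Introduction}

Olives \cite{O10} deduced from the equilibrium criterion of Gibbs that two equations hold at a body--fluid--fluid line: a balance of the three surface forces, with no term from the volume, and a condition for the motion of the line on the body, which modifies Young's equation (see also \cite{SRA}). The derivation applies Green's formula at the singularity. This step was later checked on solutions of linear elasticity \cite{O14,O23}. Volume contributions were proposed in \cite{MC,Mas}, and loads too large for Neumann's triangle were studied in \cite{Wu}. At finite strain, Pandey {\it et al} \cite{Pan} computed neo-Hookean ridges and found similarity solutions, extending the fold of Singh and Pipkin \cite{SP}, whose stress is only logarithmic. They concluded that Neumann's law is universal, and a recent review regards the question as settled by such solutions \cite{Road}. Limited extensibility has also been included in ridge calculations \cite{Ess,Road}. However, the weakness of the singularity is known only for particular solutions. In the general theory it is still a hypothesis, and the two possible volume terms remain to be evaluated \cite{Pan,Bothe}. Their vanishing is not automatic: without surface stress, a hardening solid can carry a concentrated force with a bounded displacement \cite{Con}.

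The present paper studies these terms for incompressible isotropic bodies in plane strain. We obtain (i) a proof of both equations for power-type materials, in which the tensile stress is a priori arbitrary (assertion 4); (ii) the failure of Neumann's law for materials of limited extensibility (assertions 5 and 6); (iii) the equations that hold for these materials (assertion 7); (iv) exact stable equilibria that violate both equations of \cite{O10} (assertion 8); and (v) the corresponding form of Young's equation.

\section{Equilibrium conditions}

\subsection{The body and its surfaces}

Temperature and chemical potentials are fixed, and gravity and line energy are neglected. Near the line, the reference section of the homogeneous body b is the half-disc $H=H_{R_0}$, where $H_r=\{|X|<r,\ X_2>0\}$. The curved side of $H_r$ is $\Gamma_r$. On the flat side we put $s=X_1$. The fluid f covers $s>0$ and the fluid $\rm f'$ covers $s<0$, each at constant pressure $p$.

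The deformation $x(X)$ is continuous and one-to-one on $\bar H$, with $x(0)=0$, $F=\nabla x$ and $\det F=1$. Area integrals over $H$ and over $\Omega=x(H)$ therefore coincide. On $\bar H\setminus\{0\}$, $x$ is $C^2$ and the Cauchy stress $\sigma$ is $C^1$. Polar coordinates are $(R,\theta)$ for $X$ and $(\rho,\varphi)$ for $x$, with $\varphi$ measured through the body from the tangent to the bf surface. The unit vector of angle $\varphi$ is $e(\varphi)=e_\rho$. The letters $c$ and $C$ denote positive constants.

Let $\lambda\ge1$ and $1/\lambda$ be the principal stretches, and let $N$, $n$ be unit vectors with $FN=\lambda n$. The energy density $W=w(\lambda)\ge0$ is an increasing $C^2$ function of $|F|^2=\lambda^2+\lambda^{-2}$. The Cauchy, Piola and Eshelby \cite{Esh} tensors are
\begin{equation}\label{tensors}
\begin{gathered}
\sigma=\sigma_2I+d\,n\otimes n,\qquad P=\sigma F^{-T},\\
\Sigma=WI-F^TP=(W-\sigma_2)I-d\,N\otimes N.
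\end{gathered}
\end{equation}
Here $d=\lambda w'(\lambda)\ge0$, and the smaller principal stress $\sigma_2$ is the reaction to incompressibility. Two classes of materials are considered.

(P) {\it Power-type materials}: $w$ is defined for all $\lambda\ge1$, and
\begin{equation}\label{growth}
2W-C\le d\le C(1+W).
\end{equation}
This includes the neo-Hookean and Mooney--Rivlin laws, increasing polynomials in $|F|^2$, and Ogden laws whose dominant exponent exceeds 2.

(L) {\it Materials of limited extensibility}: $\lambda\le\lm$, with $1<\lm<\infty$, and $w$ is convex. Either $w\to\infty$ at $\lm$, as in Gent's law \cite{Gent}
\begin{equation}\label{gent}
W=-\frac{\mu j}{2}\log\Big(1-\frac{|F|^2-2}{j}\Big),\qquad j=(\lm-1/\lm)^2,
\end{equation}
or $w$ is smooth up to $\lm$ and $d$ may take any value $\ge\lm w'(\lm)$ where $\lambda=\lm$ (ideal locking \cite{Prager}).

On the surface, write $\partial_sx=a\,t$, with $a>0$ and $|t|=1$, and let $t^\perp$ be the normal pointing into the body. Each surface has a grand potential $\gamma_0(a)=a\gamma(a)$ per unit reference area, of class $C^2$. We set
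\[
\sigma_{\rm s}=\gamma_0'(a),\qquad M=a(\sigma_{\rm s}-\gamma),
\]
so that $\sigma_{\rm s}$ is the surface stress. Away from the line, equilibrium requires \cite{O10}
\begin{equation}\label{field}
\dv\sigma=0\ \text{ in }\Omega,\qquad
\partial_s(\sigma_{\rm s}t)+Pe_2+p\,a\,t^\perp=0\ \text{ for }s\ne0.
\end{equation}
Since $\partial_iW=P:\partial_iF$ and $\partial_sM=a\,\partial_s\sigma_{\rm s}$, it follows that
\begin{equation}\label{field2}
\dv P=\dv\Sigma=0\ \text{ in }H,\qquad \Sigma_{12}=\partial_sM\ \text{ for }s\ne0.
\end{equation}

We use two hypotheses.

(H1) {\it On each side, $\partial_sx$ has a finite non-zero limit at the line, and $\partial_s(\sigma_{\rm s}t)$ is integrable.}

This concerns only the surfaces. It makes explicit the regularity used in \cite{O10} to define the one-sided stretches and to apply Green's formula on each surface. It implies that $Pe_2$ and $\Sigma_{12}$ are integrable on the surface, and that $|x(s,0)|\ge c|s|$. Limits at the line are written $a_{\rm bf}$, $\sigma_{\rm bf}$, $\gamma_{\rm bf}$, $M_{\rm bf}$, and likewise for $\rm bf'$. The unit tangents $\nu_{\rm bf}$, $\nu_{\rm bf'}$, $\nu_{\rm ff'}$ point away from the line. The angles in the three phases are $\varphi_{\rm b}$, $\varphi_{\rm f}$, $\varphi_{\rm f'}$.

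(H2) {\it $\sigma_2\ge-k(\rho)$, where $k\ge0$ is non-increasing and $\int_0k(\rho)\,{\rm d}\rho<\infty$.}

This limits only the compression under the ridge. It holds for the logarithmic solutions of \cite{Pan}, and whenever $|\sigma|\le C\rho^{-\alpha}$ with $\alpha<1$. It allows tension of any size, in particular the $1/\rho$ tension that would carry the pull of the fluid interface. We do not assume that the volume strain is bounded or that the energy is finite.

\subsection{Conditions at the line}

To avoid singular integrals, we apply the criterion of Gibbs only to variations that translate a neighbourhood of the line, the constraints being represented by their reactions. The first is a divergence-free displacement in space, constant near the line. The second is a relabelling of the material points by a divergence-free field $V(X)$, tangent to the surface and equal to $e_1$ near the line. It changes the energy by $\int\Sigma:\nabla V-\int M\,\partial_sV_1\,{\rm d}s$. Integration by parts outside $H_r$ gives
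\begin{gather*}
[\sigma_{\rm s}t]_{-r}^{r}+\int_{-r}^{r}p\,a\,t^\perp{\rm d}s+\gamma_{\rm ff'}\nu_{\rm ff'}+\int_{\Gamma_r}Pe_R\,{\rm d}l=0,\\
[M]_{-r}^{r}=\int_{\Gamma_r}e_1\cdot\Sigma e_R\,{\rm d}l.
\end{gather*}
An {\it equilibrium} is a state that satisfies these two conditions and (\ref{field}). By (H1), the two integrals over $\Gamma_r$ have limits $B$ and $J$ as $r\to0$. Thus, as in \cite{Pan,Bothe},
\begin{gather}
\sigma_{\rm bf}\nu_{\rm bf}+\sigma_{\rm bf'}\nu_{\rm bf'}+\gamma_{\rm ff'}\nu_{\rm ff'}+B=0,\label{line1}\\
(\sigma_{\rm bf}-\gamma_{\rm bf})a_{\rm bf}-(\sigma_{\rm bf'}-\gamma_{\rm bf'})a_{\rm bf'}=J.\label{line2}
\end{gather}
The equations of \cite{O10} state that $B=0$ and $J=0$.

Let $\chi_r$ be Lipschitz functions on $H$, with values in $[0,1]$ and equal to 1 near 0, whose supports shrink to 0. From (\ref{field2}) and the integrability of $Pe_2$ and $\Sigma_{12}$,
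\begin{equation}\label{cut}
B=-\lim_{r\to0}\int_HP\,\nabla\chi_r,\qquad J=-\lim_{r\to0}\int_He_1\cdot\Sigma\,\nabla\chi_r.
\end{equation}
Put $D_r=\Omega\cap\{\rho<r\}$ and $A_r=D_{2r}\setminus D_r$. If $\chi_r$ decreases linearly in $\rho$ across $A_r$, this becomes
\begin{equation}\label{cut2}
B=\lim_{r\to0}\frac1r\int_{A_r}\sigma e_\rho,\qquad J=\lim_{r\to0}\frac1r\int_{A_r}e_1\cdot\Sigma F^Te_\rho.
\end{equation}

\section{Volume stresses near the line}

Throughout this section we consider an equilibrium satisfying (H1) and (H2).

\subsection{The Cauchy stress}

We use the following theorem of Serre \cite{Serre}. If $\tau$ is an integrable, compactly supported field of symmetric positive semi-definite tensors on $\mathbb R^2$, and $\dv\tau$ is a finite measure of total variation $\|\dv\tau\|$, then
\begin{equation}\label{serre}
\int\det\tau\le C\,\|\dv\tau\|^2.
\end{equation}
The first assertion does not involve the constitutive law.

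\medskip\noindent
1. {\it The stress satisfies}
\begin{equation}\label{est}
\int_{D_r}d=O(r),\qquad\int_{D_r}d\,(n\cdot e_\varphi)^2=o(r),\qquad\int_\Omega\sigma_2^2<\infty.
\end{equation}

To prove this, define on a disc centred at 0 and containing $\bar\Omega$
\[
\tau_0=\Big(\frac1\rho\int_0^\rho k\Big)e_\rho\otimes e_\rho+k(\rho)\,e_\varphi\otimes e_\varphi.
\]
This field is divergence-free, and $\tau_0\ge kI$ because $k$ is non-increasing. Extend $\sigma$ and $\tau_0$ by zero and put $\tau=\sigma+\tau_0$. Then $\tau\ge0$ everywhere, and
\begin{equation}\label{lower}
\tau\ge(\sigma_2+k)I+d\,n\otimes n\quad\text{in }\Omega,\qquad\sigma_2+k\ge0.
\end{equation}
On $\mathbb R^2\setminus\{0\}$, $\dv\tau$ is a measure $g$ given by the tractions on $\partial\Omega$ and on the edge of the disc. It is finite by (H1).

We now follow the proof of the monotonicity formula for varifolds \cite{Allard}. The test field $h(\rho)e_\rho$, with $h=\min\{(\rho-\varepsilon)_+/r,\,1\}$, gives $\int(h'\tau_{\rho\rho}+h\,\tau_{\varphi\varphi}/\rho)\le\|g\|$. Both terms are non-negative, so letting $\varepsilon\to0$ yields
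\begin{equation}\label{mono}
\frac1r\int_{\rho<r}\tr\tau+\int_{\rho>r}\frac{\tau_{\varphi\varphi}}{\rho}\le\|g\|.
\end{equation}
Hence $\tau$ and $\tau_{\varphi\varphi}/\rho$ are integrable, and $\int_{\rho<r}\tau_{\varphi\varphi}=o(r)$. With (\ref{lower}), this proves the first two estimates.

Let $v$ be a smooth test field, and let $\chi(\rho)$ decrease linearly from 1 at $\rho=r$ to 0 at $\rho=2r$. The part $(1-\chi)v$ contributes at most $\|g\|\sup|v|$ to $|\int\tau:\nabla v|$. By (\ref{mono}), the part $\chi v$ contributes at most $C\sup|v|+O(r)$. So $\dv\tau$ is a finite measure on the whole plane, and (\ref{serre}) applies. By (\ref{lower}), $\det\tau\ge(\sigma_2+k)^2$ in $\Omega$. Finally, $k(\rho)$ is square integrable in $\Omega$, since $\rho\,k(\rho)$ is bounded and $\int_0k<\infty$. The third estimate follows.

\subsection{The Eshelby stress}

The estimates (\ref{est}) still allow a radial tension of order $1/\rho$. For a material (P), this will be excluded by the equation $\dv\Sigma=0$. By (\ref{growth}) and (\ref{est}), $\Sigma$ is integrable in $H$. Thus
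\[
\ell(r)=\int_{\Gamma_r}|\Sigma|\,{\rm d}l\quad\text{satisfies}\quad\int_0^{R_0}\ell(r)\,{\rm d}r<\infty.
\]

\noindent
2. {\it For a material} (P), {\it $\Sigma_{22}$ is integrable on the surface.}

On the surface, $\Sigma_{22}=W-\sigma_2-d\,N_2^2$ and $\lambda^2N_1^2\le a^2$. Where $\lambda^2\ge2a^2$, we have $N_2^2\ge\frac12$, and $W-d\,N_2^2\le C$ by (\ref{growth}). Elsewhere $W$ is bounded, because $a$ is. Hence $\Sigma_{22}\le C+k(c|s|)$, and the positive part of $\Sigma_{22}$ is integrable.

For the negative part, put $z=X_1+iX_2$ and, for small $\varepsilon>0$,
\[
v_1+iv_2=\Phi(z)=\frac{i\log(1-iz/\varepsilon)}{\log(1/\varepsilon)},\qquad
\Phi'(z)=\frac1{(\varepsilon-iz)\log(1/\varepsilon)}.
\]
Both $\sup_H|v|$ and $\int_H|\Phi'|^2$ are bounded independently of $\varepsilon$. The symmetric part of $\nabla v$ is $({\rm Re}\,\Phi')I$, and ${\rm Re}\,\Phi'>0$. On the surface, $v_2\ge0$, and $v_2\to1$ for $s\ne0$ as $\varepsilon\to0$.

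Apply Green's formula outside $H_r$, at fixed $\varepsilon$. Since $v(0)=0$, the term on $\Gamma_r$ is $O(r\ell(r))$, which tends to zero along a sequence of radii. As $\Sigma$ is symmetric, we obtain
\[
-\int v_2\Sigma_{22}\,{\rm d}s=\int_H\tr\Sigma\;{\rm Re}\,\Phi'+\int v_1\Sigma_{12}\,{\rm d}s-\int_{\Gamma_{R_0}}v\cdot\Sigma e_R\,{\rm d}l.
\]
Now $\tr\Sigma=2W-d-2\sigma_2\le C+2|\sigma_2|$, and this upper bound is square integrable by assertion 1. The right-hand side is therefore bounded above, uniformly in $\varepsilon$. Fatou's lemma completes the proof.

\medskip\noindent
3. {\it For a material} (P), {\it $\Sigma$ and $\sigma$ are square integrable.}

From (\ref{tensors}),
\[
-\det\Sigma=W(d-W)+\sigma_2(2W-d)-\sigma_2^2.
\]
By (\ref{growth}), $W(d-W)\ge c\,d^2-C$ and $W\le C(1+d)$. Absorbing the middle term, we get
\begin{equation}\label{ell}
d^2+|\Sigma|^2\le-C\det\Sigma+G,
\end{equation}
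where $G$ is a constant multiple of $1+\sigma_2^2$, and so is integrable. It remains to bound the integral of $\det\Sigma$. We use a length--area argument of the kind familiar for quasiregular mappings \cite{AIM}.

Since $\dv\Sigma=0$, there is a vector field $\xi$ on $\bar H\setminus\{0\}$ with $\partial_2\xi=\Sigma e_1$ and $\partial_1\xi=-\Sigma e_2$. Then $|\nabla\xi|=|\Sigma|$ and $\det\nabla\xi=\det\Sigma$. By (H1) and assertion 2, $\xi$ has finite variation along $\partial H\setminus\{0\}$, and so is bounded there. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, put
\[
Q(r)=\int_{H\setminus H_r}\frac{|\nabla\xi|^2}{\langle\xi\rangle^2},\qquad
L(r)=\int_{\Gamma_r}\frac{|\nabla\xi|}{\langle\xi\rangle}\,{\rm d}l,\qquad
\Lambda(r)=1+\max_{\Gamma_r}\log\langle\xi\rangle.
\]
Integration along $\Gamma_r$ from one end, and the Cauchy--Schwarz inequality, give
\begin{equation}\label{three}
\Lambda\le C+L,\qquad\Lambda\le C+\log(1+\ell),\qquad L^2\le-\pi r\,Q'.
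\end{equation}
The smooth form $\omega=|\xi|^{-2}\log\langle\xi\rangle\,(\xi_1{\rm d}\xi_2-\xi_2{\rm d}\xi_1)$ satisfies
\[
{\rm d}\omega=\langle\xi\rangle^{-2}\,{\rm d}\xi_1\wedge{\rm d}\xi_2,\qquad|\omega|\le C\,(1+\log\langle\xi\rangle)/\langle\xi\rangle.
\]
Divide (\ref{ell}) by $\langle\xi\rangle^2$ and apply Stokes' formula in $H\setminus H_r$. This gives
\begin{equation}\label{QL}
Q\le C(1+\Lambda L).
\end{equation}

Suppose that $Q\to\infty$ as $r\to0$. Then $L\to\infty$, by (\ref{three}) and (\ref{QL}). For small $r$ we thus have $\Lambda\le2L$ and $Q\le C\Lambda^{1/2}L^{3/2}$. It follows that $Q^{4/3}\le-C\,r\,\Lambda^{2/3}Q'$, whence
\[
\int_0\frac{{\rm d}r}{r\,\Lambda^{2/3}}\le C\int^\infty\frac{{\rm d}Q}{Q^{4/3}}<\infty.
\]
But $\ell$ is integrable, so the set where $\ell>1/r$ has finite measure for ${\rm d}r/r$. Outside this set, $\Lambda\le C\log(1/r)$ for small $r$. The integral on the left therefore diverges, which is a contradiction.

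So $Q$ is bounded, and $\int_0L^2\,{\rm d}r/r<\infty$. There are then radii $r_i\to0$ with $L(r_i)\to0$. By (\ref{three}), $\xi$ is uniformly bounded on the arcs $\Gamma_{r_i}$, and hence $\ell(r_i)\to0$. Stokes' formula for $\xi_1{\rm d}\xi_2$ now shows that $\int_{H\setminus H_{r_i}}\det\Sigma$ is bounded. By (\ref{ell}), $\Sigma$ and $d$ are square integrable. So is $\sigma$, by assertion 1.

\section{Equations at triple lines}

\subsection{Power-type materials}

\noindent
4. {\it For a material} (P) {\it and arbitrary surface laws, every equilibrium satisfying} (H1) {\it and} (H2) {\it has $B=0$ and $J=0$. Both equations of} \cite{O10} {\it hold.}

Indeed, by (\ref{cut2}) and assertion 3,
\[
|B|\le\sqrt{3\pi}\,\lim_{r\to0}\Big(\int_{A_r}|\sigma|^2\Big)^{1/2}=0.
\]
The same estimate applies to $J$ if, in (\ref{cut}), $\chi_r$ is taken linear in $R$ between $r$ and $2r$.

Thus, under these hypotheses, no power-law hardening enables the volume to take a share of the line force.

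\subsection{Limited extensibility: failure of Neumann's law}

The next two assertions require neither smoothness nor (H2).

\medskip\noindent
5. {\it If an area-preserving deformation has $\lambda\le\lm$ and forms a corner at the line, then}
\begin{equation}\label{angle}
\varphi_{\rm b}\ge\pi/\lm^2.
\end{equation}

Since $H$ is convex, $x$ is Lipschitz with constant $\lm$. So $x(H_r)$, of area $\pi r^2/2$, lies in $D_{\lm r}$, of area $\varphi_{\rm b}\lm^2r^2/2+o(r^2)$. This proves (\ref{angle}).

For the fold of \cite{SP}, the bound can be read from its known stretch $(\pi/\varphi_{\rm b})^{1/2}$. The argument shows that no other deformation does better. In three dimensions, comparison of volumes gives $\varphi_{\rm b}\ge\pi/\lm^3$ in the same way, for a curved line on a smooth reference surface.

Suppose that both surfaces have the same constant $\gamma=\sigma_{\rm s}=\gamma_{\rm s}>0$. Neumann's law then reads
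\begin{equation}\label{neumann}
\gamma_{\rm ff'}=2\gamma_{\rm s}\cos(\varphi_{\rm b}/2).
\end{equation}
It is incompatible with (\ref{angle}) as soon as
\begin{equation}\label{thr}
\gamma_{\rm ff'}>\gamma_*=2\gamma_{\rm s}\cos\frac{\pi}{2\lm^2}.
\end{equation}
Since $\gamma_*<2\gamma_{\rm s}$, this happens while Neumann's triangle still exists. For $\lm=2$, the least angle is $45^\circ$ and $\gamma_*\approx1.85\,\gamma_{\rm s}$.

More precisely, every equilibrium satisfying (H1) has
\[
|B|\ge\gamma_{\rm ff'}-\gamma_*.
\]
For $\varphi_{\rm b}\le\pi$, this follows from (\ref{line1}) and (\ref{angle}). For $\varphi_{\rm b}>\pi$, the vector $\nu_{\rm ff'}$ lies outside the body, so $\nu_{\rm ff'}\cdot(\nu_{\rm bf}+\nu_{\rm bf'})\ge0$ and $|B|\ge\gamma_{\rm ff'}$.

One might suspect that no stable state exists under such loads. To rule this out, prescribe $x$ on $\Gamma_{R_0}$, take $p=0$, and attach the straight $\rm ff'$ interface to a distant fixed point $Z$. The line is free to occupy any material position $s_0\in[-R_0,R_0]$. With $Y=x(s_0,0)$, the energy is
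\begin{equation}\label{energy}
E=\int_HW+\int_{s_0}^{R_0}\gamma_{0,\rm bf}(a)\,{\rm d}s+\int_{-R_0}^{s_0}\gamma_{0,\rm bf'}(a)\,{\rm d}s+\gamma_{\rm ff'}|Z-Y|.
\end{equation}
Admissible deformations are Lipschitz and one-to-one almost everywhere, with $\det F=1$ and $\lambda\le\lm$.

\medskip\noindent
6. {\it Take Gent's law} (\ref{gent}), {\it $\gamma_0=\gamma_{\rm s}a$ on both surfaces, $x=X$ on $\Gamma_{R_0}$, and $Z$ on the negative $X_2$ axis. For every $\gamma_{\rm ff'}>0$, $E$ has a minimizer, and every minimizer has $|s_0|<R_0$. If $\gamma_{\rm ff'}>\gamma_*$, no minimizer has a corner obeying} (\ref{neumann}) {\it at the line.}

A minimizing sequence is uniformly Lipschitz. Along a subsequence, $x$ converges uniformly, $F$ converges weakly and $s_0$ converges. The condition $\det F=1$ is preserved, by weak continuity of the determinant. Uniform convergence gives $|x(\bar H)|\ge|H|$ in the limit, so $x$ is one-to-one almost everywhere by the area formula, as in \cite{CN}. The density (\ref{gent}), extended by $+\infty$, is convex and lower semicontinuous in $F$. The length of the surface is lower semicontinuous and the last term of $E$ is continuous. The limit is therefore a minimizer.

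If $s_0=\pm R_0$, then $E\ge2R_0\gamma_{\rm s}+\gamma_{\rm ff'}(|Z|^2+R_0^2)^{1/2}$. This exceeds the energy of the undeformed state with $s_0=0$. Hence $|s_0|<R_0$, and assertion 5 applies at $(s_0,0)$.

\subsection{Limited extensibility: the corrected equations}

\noindent
7. {\it For a material} (L), {\it consider an equilibrium satisfying} (H1) {\it and} (H2), {\it with $\varphi_{\rm b}<2\pi$. There is a finite measure $m\ge0$ on the pairs $(\theta,\varphi)\in[0,\pi]\times[0,\varphi_{\rm b}]$ such that}
\begin{gather}
\sigma_{\rm bf}\nu_{\rm bf}+\sigma_{\rm bf'}\nu_{\rm bf'}+\gamma_{\rm ff'}\nu_{\rm ff'}+\int e(\varphi)\,{\rm d}m=0,\label{new1}\\
(\sigma_{\rm bf}-\gamma_{\rm bf})a_{\rm bf}-(\sigma_{\rm bf'}-\gamma_{\rm bf'})a_{\rm bf'}+\lm\int\cos\theta\,{\rm d}m=0.\label{new2}
\end{gather}
{\it Each pair in its support is a limit of the angles of points $X\to0$ for which $\rho/R\to\lm$, and satisfies}
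\begin{equation}\label{supp}
\theta/\lm^2\le\varphi\le\varphi_{\rm b}-(\pi-\theta)/\lm^2.
\end{equation}

In the proof, $U\simeq V$ means $\int_{D_r}|U-V|=o(r)$. Choose the common sign of $n$ and $N$ so that $n\cdot e_\rho\ge0$. Then $|n-e_\rho|^2\le2(n\cdot e_\varphi)^2$. Assertion 1 and the Cauchy--Schwarz inequality give $\sigma_2\simeq0$ and $d\,n\simeq d\,e_\rho$.

Fix $\lambda_0<\lm$. Where $\lambda\le\lambda_0$, both $d$ and $W$ are bounded. Elsewhere, convexity gives $W\le w(\lambda_0)+(\lm-\lambda_0)d$. Since $\int_{D_r}d=O(r)$ and $\lambda_0$ is arbitrary, we have $W\simeq0$ and $(\lm-\lambda)d\simeq0$. Consequently
\begin{equation}\label{approx}
\sigma\simeq d\,e_\rho\otimes e_\rho,\qquad\lm P\simeq d\,e_\rho\otimes N,\qquad\Sigma F^Te_\rho\simeq-\lm d\,N.
\end{equation}

We next show that the loaded fibres are also radial in the reference state. Let $u=\lm R-\rho\ge0$. The inequality $R\le C\rho$ holds on $\partial\Omega$ by (H1). It extends to $\Omega$: follow the segment from $x$ towards 0 until it meets $\partial\Omega$, and use that $F^{-1}$ stretches by at most $\lm$. Thus $u\le C\rho$.

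Take $v=\chi u\,e_\rho$, with $\chi=(1-\rho/3r)_+$. Green's formula applies, because $|v|\le C\rho$ and $\sigma$ is integrable. Its boundary term is $o(r)$, because the surface traction is integrable. So $\int\sigma:\nabla v=o(r)$, where in $D_{3r}$
\[
\sigma:\nabla v=\frac{\chi u}{\rho}\,\sigma_{\varphi\varphi}-\frac{u}{3r}\,\sigma_{\rho\rho}+\chi\,(\lm\,e_\rho\cdot Pe_R-\sigma_{\rho\rho}).
\]
Inserting (\ref{approx}), we obtain
\begin{equation}\label{slack}
\int_{D_{3r}}d\,\Big[\frac{u}{3r}+\chi\,(1-N\cdot e_R)\Big]=o(r).
\end{equation}
Both terms are non-negative, and $\chi\ge\frac13$ in $A_r$. By the Cauchy--Schwarz inequality, $\int_{A_r}d\,|N-e_R|=o(r)$.

Let $m_r$ be the image, under the map $(\theta,\varphi)$, of the measure with density $d/r$ on $A_r$. These measures have bounded mass, so they converge weakly to some $m$ along a sequence $r\to0$. From (\ref{cut2}) and (\ref{approx}),
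\begin{equation}\label{BJ}
B=\int e(\varphi)\,{\rm d}m,\qquad J=-\lm\int\cos\theta\,{\rm d}m.
\end{equation}
This gives (\ref{new1}) and (\ref{new2}).

By (\ref{slack}), for each $\varepsilon>0$ the mass coming from the points where $u>\varepsilon r$ tends to zero. Each pair $(\theta,\varphi)$ in the support of $m$ is therefore approached by points $X_i\to0$ with $\rho/R\to\lm$. Since $0<\varphi_{\rm b}<2\pi$, $x$ is bi-Lipschitz near 0. A subsequence of the maps $X\mapsto x(|X_i|X)/|X_i|$ thus converges to a one-to-one, area-preserving map of the half-plane into the wedge of angle $\varphi_{\rm b}$. This limit has Lipschitz constant $\lm$ and sends each half-axis to the corresponding side. It sends $e(\theta)$ to $\lm e(\varphi)$, so it is linear on that radius. The two sectors of the unit half-disc on either side of the radius are then mapped into sectors of radius $\lm$ and angles $\varphi$ and $\varphi_{\rm b}-\varphi$. Comparison of areas gives (\ref{supp}) and completes the proof.

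In particular, $m=0$ if the stretch stays away from $\lm$ near the line. If equality holds in (\ref{angle}), $m$ is carried by the segment $\theta=\lm^2\varphi$. We now show that every smooth positive density on this segment occurs.

\medskip\noindent
8. {\it Take an ideal locking material, $p=0$, $\varphi_{\rm b}=\pi/\lm^2$, and a smooth function $q>0$ on $[0,\varphi_{\rm b}]$. Define $B$ and $J$ by} (\ref{BJ}), {\it with ${\rm d}m=q(\varphi)\,{\rm d}\varphi$ and $\theta=\lm^2\varphi$. Let the surface potentials be convex and increasing, with $M_{\rm bf}-M_{\rm bf'}=J$ at $a=\lm$, and let $\gamma_{\rm ff'}\nu_{\rm ff'}$ be given by} (\ref{line1}). {\it If $R_0$ is small enough, then}
\begin{equation}\label{exact}
x=\lm R\,e(\theta/\lm^2),\qquad\sigma=\frac{q(\varphi)}{\rho}\,e_\rho\otimes e_\rho
\end{equation}
{\it is an equilibrium of finite energy satisfying} (H1) {\it and} (H2), {\it with these values of $B$ and $J$. For $Z$ in the direction $\nu_{\rm ff'}$, it is the unique minimizer of} (\ref{energy}) {\it among admissible states with the same values on $\Gamma_{R_0}$ and $|s_0|\le cR_0$.}

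The condition on $M$ can always be met by adding a constant to one surface potential. The solution combines the fold of \cite{SP} with a classical radial stress field. It has $\det F=1$ and $\lambda=\lm$ everywhere. The stress is divergence-free, and $d=q/\rho\ge\lm w'(\lm)$ if $R_0$ is small. The surfaces are straight, uniformly stretched and free of volume traction, so (\ref{field}) holds. Integration over $\Gamma_r$ gives the stated $B$ and $J$.

For minimality, consider any competitor $(x,s_0)$. On each surface, convexity gives $\gamma_0(|\partial_sx|)\ge\sigma_{\rm s}t\cdot\partial_sx-M$, where $\sigma_{\rm s}$, $t$ and $M$ refer to (\ref{exact}). Also $|Z-Y|\ge|Z|-\nu_{\rm ff'}\cdot Y$. By (\ref{line1}) and (\ref{line2}), the change in the last three terms of (\ref{energy}) is at least
\[
B\cdot Y+Js_0=\int_0^{\varphi_{\rm b}}q\,\psi\,{\rm d}\varphi,\qquad\psi(\varphi)=e(\varphi)\cdot Y-\lm s_0\cos(\lm^2\varphi).
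\]
The Lipschitz bound between the points $(s_0,0)$ and $R_0e(\theta)$, with $\theta=\lm^2\varphi$, gives
\[
\lm R_0-e(\varphi)\cdot Y\le\lm|R_0e(\theta)-s_0e_1|\le\lm\Big(R_0-s_0\cos\theta+\frac{s_0^2}{2R_0}\Big).
\]
That is, $\psi\ge-\lm s_0^2/(2R_0)$. The functions $\cos\varphi$, $\sin\varphi$ and $\cos(\lm^2\varphi)$ are linearly independent. Hence
\[
\int q\,\psi\ge\int q\,|\psi|-C\frac{s_0^2}{R_0}\ge c\,(|Y|+|s_0|)-C\frac{s_0^2}{R_0}.
\]
In the volume, $e(\theta/\lm^2)\cdot\partial_Rx\le\lambda\le\lm$. Using the convexity of $w$ and $R\le R_0$, we find
\begin{align*}
\int_H\big(w(\lambda)-w(\lm)\big)&\ge-w'(\lm)R_0\int_0^\pi\!\!\int_0^{R_0}\big(\lm-e(\theta/\lm^2)\cdot\partial_Rx\big)\,{\rm d}R\,{\rm d}\theta\\
&=-w'(\lm)R_0\int_0^\pi e(\theta/\lm^2)\cdot x(0)\,{\rm d}\theta.
\end{align*}
Since $|x(0)|\le|Y|+\lm|s_0|$, the total change of energy is at least
\[
\big(c-CR_0-C|s_0|/R_0\big)\,(|Y|+|s_0|),
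\]
with constants independent of $R_0$. For small $R_0$ and $|s_0|/R_0$, this is positive unless $Y=0$ and $s_0=0$. In that case the ends of every radius are at the greatest possible distance $\lm R_0$, and $x$ coincides with (\ref{exact}). This proves the assertion.

In these solutions $B\ne0$ always, and $J\ne0$ whenever $\int q\cos(\lm^2\varphi)\,{\rm d}\varphi\ne0$. Both equations of \cite{O10} then fail, although the strain is bounded and the line is free to move on a homogeneous body. For equal constant tensions and constant $q$, equation (\ref{line1}) becomes
\[
\gamma_{\rm ff'}=\gamma_*+2q\sin(\varphi_{\rm b}/2).
\]
Every load above the threshold (\ref{thr}) is thus realized. The bounds (\ref{angle}) and $|B|\ge\gamma_{\rm ff'}-\gamma_*$ are both attained.

\subsection{Modified Young's equation}

Under the hypotheses of assertion 7, let $\varphi_{\rm b}<\pi$ and $a_{\rm r}=a_{\rm bf'}/a_{\rm bf}$. Resolving (\ref{new1}) along $\nu_{\rm bf}$ and $\nu_{\rm bf'}$ gives
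\begin{align*}
\sigma_{\rm bf}\sin\varphi_{\rm b}&=\gamma_{\rm ff'}\sin\varphi_{\rm f'}-\int\sin(\varphi_{\rm b}-\varphi)\,{\rm d}m,\\
\sigma_{\rm bf'}\sin\varphi_{\rm b}&=\gamma_{\rm ff'}\sin\varphi_{\rm f}-\int\sin\varphi\,{\rm d}m.
\end{align*}
Surface stresses inferred from measured angles by Neumann's law are therefore upper bounds for the true ones. Substitution in (\ref{new2}) yields
\begin{multline}\label{young}
-\gamma_{\rm bf}+a_{\rm r}\gamma_{\rm bf'}+\gamma_{\rm ff'}\frac{\sin\varphi_{\rm f'}-a_{\rm r}\sin\varphi_{\rm f}}{\sin\varphi_{\rm b}}\\
=\int\Big[\frac{\sin(\varphi_{\rm b}-\varphi)-a_{\rm r}\sin\varphi}{\sin\varphi_{\rm b}}-\frac{\lm}{a_{\rm bf}}\cos\theta\Big]\,{\rm d}m.
\end{multline}
The plane-strain form of the modified Young's equation of \cite{O10} is the case $m=0$.

Finally, the component of $B$ along the bisector of the ridge is at least $\cos(\varphi_{\rm b}/2)\int{\rm d}m$. Hence
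\[
|J|\le\frac{\lm\,|B|}{\cos(\varphi_{\rm b}/2)}.
\]
The two volume terms are not independent: if Neumann's law holds, the second equation of \cite{O10} holds too.

\section{Conclusions}

Whether the volume stresses act on a triple line depends on the behaviour of the material at large stretch. For power-type materials, a bound on the compression makes the whole stress square integrable, and the two equations of \cite{O10} follow. For materials of limited extensibility, the ridge cannot close beyond the angle (\ref{angle}), so Neumann's law is not universal. The equations are then (\ref{new1}) and (\ref{new2}), and Young's equation takes the form (\ref{young}). The additional terms represent a fan of fully stretched rays, realized by the stable solutions (\ref{exact}).

The counterexamples are unconditional. Assertions 4 and 7 concern plane-strain equilibria that are smooth away from the line and satisfy (H1) and (H2); we have not derived these properties from energy minimality. We have also not determined whether a Gent body attains the angle $\pi/\lm^2$ above the threshold, or whether $m$ always vanishes below it. Compressible bodies and laws of exponential growth are not covered.

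\begin{thebibliography}{99}
\bibitem{O10} J. Olives, J. Phys.: Condens. Matter {\bf 22} (2010) 085005; arXiv:1906.11022.
\bibitem{SRA} J. H. Snoeijer, E. Rolley and B. Andreotti, Phys. Rev. Lett. {\bf 121} (2018) 068003.
\bibitem{O14} J. Olives, Green's formula and singularity at a triple contact line. Example of finite-displacement solution, arXiv:1301.0133.
\bibitem{O23} J. Olives, Finite-displacement elastic solution due to a triple contact line, arXiv:2312.03164.
\bibitem{MC} S. Madasu and R. A. Cairncross, Int. J. Numer. Methods Fluids {\bf 45} (2004) 301.
\bibitem{Mas} R. Masurel, M. Roch\'e, L. Limat, I. Ionescu and J. Dervaux, Phys. Rev. Lett. {\bf 122} (2019) 248004.
\bibitem{Wu} H. Wu, Z. Liu, A. Jagota and C.-Y. Hui, Soft Matter {\bf 14} (2018) 1847.
\bibitem{Pan} A. Pandey, B. Andreotti, S. Karpitschka, G. J. van Zwieten, E. H. van Brummelen and J. H. Snoeijer, Phys. Rev. X {\bf 10} (2020) 031067; arXiv:2003.09823.
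\bibitem{SP} M. Singh and A. C. Pipkin, Z. Angew. Math. Phys. {\bf 16} (1965) 706.
\bibitem{Road} S. Aland {\it et al}, Roadmap for adaptive wetting, Eur. Phys. J. E {\bf 49} (2026) 112, section 3; arXiv:2612.12822.
\bibitem{Ess} M. H. Essink {\it et al}, Wetting ridge dissipation at large deformations, arXiv:2402.06344.
\bibitem{Bothe} D. Bothe, From a three-fluid junction to Young's law: constitutive and rigid-support limits of wetting, arXiv:2609.31672.
\bibitem{Con} J. F. Connolly, {\it Two Problems in Plane Finite Elastostatics}, PhD thesis, California Institute of Technology (1983).
\bibitem{Esh} J. D. Eshelby, J. Elasticity {\bf 5} (1975) 321.
\bibitem{Gent} A. N. Gent, Rubber Chem. Technol. {\bf 69} (1996) 59.
\bibitem{Prager} W. Prager, Trans. Soc. Rheol. {\bf 1} (1957) 169.
\bibitem{Serre} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e C {\bf 35} (2018) 1209.
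\bibitem{Allard} W. K. Allard, Ann. Math. {\bf 95} (1972) 417.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press (2009).
\bibitem{CN} P. G. Ciarlet and J. Ne\v{c}as, Arch. Ration. Mech. Anal. {\bf 97} (1987) 171.
\end{thebibliography}

\end{document}
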